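\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}\newcommand{\LL}{\mathcal L}
\newcommand{\zsv}{\zeta_{\mathrm{sv}}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Reg}{Reg}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{A closed formula for the canonical integrals of graphs, spanning forests and single-valued zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We evaluate the canonical integral of every graph with $n$ loops and $2n$ edges. It is $2n-1$ times an explicit integer combination of single-valued multiple zeta values of weight $n$, indexed by the orderings of the edges. The formula of Brown and Schnetz for wheels is the case of depth one. We deduce a bound for the depth in terms of vertex degrees, and a formula modulo products in terms of spanning forests, which reduces to one Lie monomial for the zig-zag graphs. The evaluation extends to all simplices spanned by squares of linear forms with at most two terms.
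\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq3$ be odd. Let $G$ be a connected graph without self-edges, with $n$ independent cycles and $2n$ edges, labelled by $E=\{1,\ldots,2n\}$. Write $\Lambda_G$ for a matrix of the quadratic form $\sum_jx_jc_j^2$ on the cycles $c\in H_1(G;\ZZ)\subset\ZZ^E$, and $\sigma_G$ for the projective simplex $x_j\geq0$. The canonical integral
\[ I_G=\int_{\sigma_G}\tr\big((\Lambda_G^{-1}\dd\Lambda_G)^{2n-1}\big)\]
was introduced, and shown to converge, by Brown \cite{Br21}. Brown and Schnetz \cite{BS} proved that the wheel with $n$ spokes, suitably oriented, satisfies
\begin{equation}\label{wheel}
I_{W_n}=n\binom{2n}{n}\zeta(n)\ .
\end{equation}
Portner \cite{Por} has since identified $I_G$ with an integral of Rossi and Willwacher \cite{RW}. It follows that $I_G$ is a rational combination of single-valued multiple zeta values of weight $n$, which can be found by integration algorithms, one graph at a time. The values for $n\leq7$ are computed in \cite{BPP}. To our knowledge, no analogue of \eqref{wheel} was available for a general graph. We give one here.

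For a word $w$ in letters $e_0,e_1$, let $\zsv(w)$ be the single-valued multiple zeta value of \cite{Br14} (see \S\ref{onevar}), extended linearly in $w$. It respects shuffle products, and
\[ \zsv(\emptyset)=1\ ,\qquad \zsv(e_0)=\zsv(e_1)=0\ ,\qquad \zsv(e_0^{k-1}e_1)=\big((-1)^k-1\big)\zeta(k)\quad(k\geq2)\ .\]
The weight of $w$ is its length, and its depth is the number of letters $e_1$.

Call $G$ \emph{primitive} if any $k$ vertices, $2\leq k\leq n$, span at most $2k-3$ edges. Name the vertices $0,\ldots,n$ and call $0$ the \emph{root}. Let $H=G\setminus0$. We suppose that the edges of $H$ are $1,\ldots,r$, and direct each of them arbitrarily. Regard a subset $B\subset E$ as a subgraph on all the vertices.
\begin{itemize}
\item A component of $B$ is \emph{free} if it does not contain the root. A \emph{free tree} is a free component without cycles, possibly a single vertex.
\item A cycle is \emph{isolated} in $B$ if it is the only cycle of a free component.
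\item An edge $j\in B$ of $H$ is \emph{outward} if, in $B\setminus j$, its head lies in a free tree and its tail does not.
\end{itemize}
For $1\leq j\leq r$ define a letter
\begin{equation}\label{letter}
\lambda_j(B)=\begin{cases}
e_1&\text{if $j$ is the smallest edge of an isolated cycle,}\\
e_0&\text{if $j$ lies on an isolated cycle and runs against its smallest edge,}\\
e_0&\text{if $j$ is outward,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Finally, a permutation $\pi\in\mathfrak S_{2n}$ of $E$ has $n$ \emph{windows}
\[ B_i(\pi)=\{\pi(i),\pi(i+1),\ldots,\pi(i+n-1)\}\ ,\qquad 1\leq i\leq n\ .\]

\begin{thm}\label{main}
If $G$ is not primitive then $I_G=0$. If $G$ is primitive then
\begin{equation}\label{formula}
I_G=\varepsilon_n(2n-1)\sum_{\pi\in\mathfrak S_{2n}}\sgn(\pi)\sum_{1\leq j_1\leq\ldots\leq j_n\leq r}\ \prod_{j=1}^r\zsv\Big(\prod_{i:\,j_i=j}\lambda_j\big(B_i(\pi)\big)\Big)\ .
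\end{equation}
The inner product is concatenation in increasing order of $i$. The sign $\varepsilon_n=\pm1$ depends only on $n$ and the convention for orienting $\sigma_G$.
\end{thm}

\subsection{Integrality and depth}
Since $\zsv(e_0^k)=0$ for $k\geq1$, the only indices $j_i$ which contribute to \eqref{formula} are smallest edges of cycles of $H$. A wheel rooted at its hub has just one such edge. This is why \eqref{wheel} is a single zeta value, and the general statement is as follows.

\begin{cor}\label{depth}
Suppose that $G$ has a vertex of degree $d$. Then $I_G/(2n-1)$ is a $\ZZ$-linear combination of convergent single-valued multiple zeta values of weight $n$ and depth at most $n+1-d$. In particular, $I_G\in\QQ\,\zeta(n)$ if $d\geq n-1$.
\end{cor}

\subsection{Spanning forests}
Write $\equiv$ for equality modulo rational combinations of products of two or more single-valued multiple zeta values, of positive weights adding up to $n$. Let edge $1$ join $u$ and $v$. A \emph{chain} is an ordering $\tau=(\tau_1,\ldots,\tau_{2n-1})$ of the edges $2,\ldots,2n$ such that each set
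\[ T_i=\{\tau_i,\ldots,\tau_{i+n-2}\}\ ,\qquad 1\leq i\leq n\ ,\]
is a spanning forest with two trees, one containing $0$ and the other containing $v$. Put $y_i=e_0$ if $u$ lies in the former tree, and $y_i=e_1$ if it lies in the latter.

\begin{cor}\label{forests}
Let $G$ be primitive. Suppose that $v$ is trivalent, or that $u$ is adjacent to the root. Then
\[ I_G\equiv\varepsilon_n(2n-1)\sum_{\text{chains }\tau}\sgn(\tau)\,\zsv(y_1\cdots y_n)\ .\]
This is an equality if $n\leq7$, or if the root has degree at least $n-1$.
\end{cor}

Every primitive graph has a trivalent vertex, so the hypothesis can always be arranged.

\subsection{Examples: wheels and zig-zags}\label{examples}
Let $b_1,\ldots,b_{n-1}\in\{0,1\}$ with $b_1=b_{n-1}=0$. Start from an edge with endpoints $p_0,p_1$. For $i=1,\ldots,n-1$, join a new vertex to $p_0$ and $p_1$, and let it take over the name $p_{1-b_i}$. This builds a strip of $n-1$ triangles. Let $G_b$ be obtained by joining the last vertex to the original $p_1$. The zero sequence gives $W_n$, and $(b_1,\ldots,b_{n-2})=(0,1,0,1,\ldots,0)$ gives the zig-zag graph $Z_n$.

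\begin{cor}\label{strips}
Let $\theta_b=[e_{b_1},[e_{b_2},\ldots,[e_{b_{n-1}},e_1]\ldots]]$. Then
\[ I_{G_b}\equiv\pm(2n-1)\,\zsv(\theta_b)\ ,\]
with equality for wheels and for $n\leq7$.
\end{cor}

For the wheel, $\theta_b=\sum_k(-1)^k\binom{n-1}ke_0^{n-1-k}e_1e_0^k$. The shuffle relations give $\zsv(e_0^{n-1-k}e_1e_0^k)=(-1)^k\binom{n-1}k\zsv(e_0^{n-1}e_1)$, so
\[ |I_{W_n}|=2(2n-1)\sum_k\binom{n-1}{k}^2\zeta(n)=n\binom{2n}{n}\zeta(n)\ ,\]
and we recover \eqref{wheel}. As a further check, the standard reductions of multiple zeta values in weights $5$ and $7$ give
\[\begin{array}{c|ccc}
(b_1,\ldots,b_{n-2})&(0,1,0)&(0,1,0,1,0)&(0,0,0,1,1)\\ \hline
(2n-1)\,|\zsv(\theta_b)|&630\,\zeta(5)&9009\,\zeta(7)&18018\,\zeta(7)
\end{array}\]
in agreement with the computer calculations of \cite[\S1.6]{BS}.

\subsection{Beyond graphs}
We deduce Theorem \ref{main} from Theorem \ref{general}, which evaluates the Borel form on any simplex of Hermitian forms $\sum_jx_j|\ell_j|^2$ on $\CC^n$ such that each $\ell_j$ has at most two non-zero coefficients. There $n$ may be even. This covers all simplices spanned by roots of type $B_n$, $C_n$ or $D_n$, for which the answer involves single-valued alternating sums.

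Some questions remain. We do not determine which products survive in \eqref{formula} for $n\geq9$, nor whether the $I_G$ span all single-valued multiple zeta values of odd weight $n$. Our identities are between numbers, and we do not prove a motivic version.

\subsection{Strategy of proof and contents}
We start from Portner's theorem, which expresses $I_G$ as a value of a function $F$ of $2n$ hyperplanes. Up to a constant, $F$ is Goncharov's Grassmannian polylogarithm \cite{Gon05}. Rojas \cite{Roj} has used this function to reprove \eqref{wheel}, and Patzt and Willwacher \cite{PW} to show that the wheel classes are non-zero. Section \ref{sec2} sets up a class of single-valued functions, and the proof then has three steps.
\begin{enumerate}
\item In Section \ref{sec3} we differentiate $F$ for generic hyperplanes. This produces the sum over windows, which is the symbol of Goncharov's holomorphic Grassmannian polylogarithm \cite{Gon13}. The calculation is a single-valued version of those in \cite{Aom,Gon13}; see \cite{GZ} for $n=3$. Graphs are far from generic, so we also show how the symbol specialises to a family in which minors vanish identically.
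\item In Section \ref{sec4} we deform $G$ over a torus, as a gain graph \cite{Zas}. For wheels this deformation is Goncharov's special configuration \cite{Gon05}. The main point is that $F$ then satisfies a duplication formula, which forces all constants of integration at a cusp to vanish. Distribution relations on tori are used in a related way in \cite{CRR}.
\item In Section \ref{sec5} we travel from the cusp back to $G$, one edge at a time. Each edge contributes one factor of \eqref{formula}. Transport of this kind goes back to Drinfeld, and was applied to Selberg integrals in \cite{Ter}.
\end{enumerate}
Section \ref{sec6} proves Corollaries \ref{forests} and \ref{strips}. The former is a relative of the formula of \cite{CGR} for generic configurations. The recursion used for the latter is modelled on graphical functions \cite{Sch}.

\section{Single-valued functions with logarithmic differentials}\label{sec2}
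\subsection{One variable}\label{onevar}
We use Brown's single-valued hyperlogarithms \cite{Br04a,Br04b}; see also \cite{VZ}. They are functions $\LL_w(t)$, indexed by words in letters $e_a$ with $a\in\CC$, which are real-analytic away from the points $a$ occurring in $w$. They have the following properties.
\begin{itemize}
\item[(a)] $\LL_\emptyset=1$ and $\partial_t\LL_{e_aw}=\LL_w/(t-a)$.
\item[(b)] Near any $a\in\CC$, $\LL_w$ is a polynomial in $\log|t-a|^2$ with real-analytic coefficients, and likewise at infinity. Let $\LL_w(a)$ denote the constant term. Then $\LL_w(0)=0$ for $w\neq\emptyset$.
\item[(c)] The $\LL_w$ are linearly independent over $\CC(t,\bar t)$.
\item[(d)] For words in $e_0,e_1$, the difference $\partial_{\bar t}\LL_{we_a}-\LL_w/(\bar t-a)$ is a combination of terms $\LL_{w'}/(\bar t-c)$ with $w'$ shorter than $w$.
\end{itemize}
By definition $\zsv(w)=\LL_w(1)$. These numbers satisfy the double shuffle relations, and vanish in weights $1$, $2$ and $4$ \cite{Br14}.

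\subsection{Several variables}
Let $\Sigma$ be a finite set of irreducible polynomials in $t_1,\ldots,t_r$, taken up to scalars. Put $V_{-1}(\Sigma)=0$. Let $V_k(\Sigma)$ consist of the smooth functions $f$, on the complement of the zero locus of $\Sigma$, such that
\begin{equation}\label{df}
\dd f=\sum_{q\in\Sigma}\big(f_q\,\dd\log q+f'_q\,\dd\log\bar q\big)\ ,\qquad f_q,f'_q\in V_{k-1}(\Sigma)\ .
\end{equation}
Thus $V_0=\CC$. We identify functions which agree on a dense open set.

\begin{lem}\label{Vlem}
Let $f\in V_k(\Sigma)$.

(i) If near some point the zero locus of $\Sigma$ lies in a union of hyperplanes $t_i=a_i$, then near that point $f$ is a polynomial in the $\log|t_i-a_i|^2$ with real-analytic coefficients.

(ii) If $r=1$, then $f$ is a linear combination of the $\LL_w$ of weight $\leq k$.

(iii) The coefficients in \eqref{df} are unique. We write $D_qf=f_q$, and $D_qf=0$ for $q\notin\Sigma$.

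(iv) $V_k(\Sigma)\cap V_k(\Sigma')=V_k(\Sigma\cap\Sigma')$.
\end{lem}
\begin{proof}
Parts (i), (ii) and (iv) are by induction on $k$.

(i) Put $s_i=t_i-a_i$. The closed form $\dd f$ has logarithmic poles and coefficients in the ring $\CC\{s,\bar s\}[\log s_i,\log\bar s_i]$. Termwise integration shows that $f$ lies in this ring. Being single-valued, it involves the logarithms only through $\log s_i+\log\bar s_i$.

(ii) By (a), we can subtract a combination of the $\LL_w$ to make $f$ antiholomorphic. The difference grows at most logarithmically at each puncture, including infinity, so it is constant.

(iii) Restrict a relation $\sum f_q\,\dd\log q=0$ to a generic line. There the polynomials $q$ have simple zeros, all distinct, so the $f_q$ vanish by (ii) and (c). For the $f_q'$, conjugate.

(iv) By (iii), only $q\in\Sigma\cap\Sigma'$ occur in \eqref{df}, and their coefficients lie in $V_{k-1}(\Sigma\cap\Sigma')$. So $\dd f$ extends smoothly across the other hypersurfaces. Since these do not locally disconnect, so does $f$.
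\end{proof}

Apply (i) at a generic point of the hyperplane $t_i=a$, and restrict the coefficient of $(\log|t_i-a|^2)^0$ to the hyperplane. This defines the \emph{regularised restriction} $\Reg_{t_i\to a}f$. It is the ordinary restriction wherever $f$ extends continuously. By (i), the operators $\Reg_{t_i\to a}$ and $\Reg_{t_j\to c}$, $i\neq j$, commute on $f$ if no element of $\Sigma$, other than $t_i-a$ and $t_j-c$, vanishes identically on $\{t_i=a,\ t_j=c\}$.

Write $f^\circ=\Reg_{t_i\to a}f$, and let $p^\circ$ be the first non-zero Taylor coefficient of a polynomial $p$ at $t_i=a$. Expanding \eqref{df} shows that $f^\circ\in V_k(\Sigma^\circ)$, where $\Sigma^\circ$ is the set of irreducible factors of the $p^\circ$ for $p\in\Sigma$, and that
\begin{equation}\label{chain}
D_q(f^\circ)=\sum_{p\in\Sigma}\ord_q(p^\circ)\,(D_pf)^\circ\ .
\end{equation}
The same holds if $\circ$ denotes pull-back by a polynomial map whose image is not contained in the zero locus of $\Sigma$. Finally, for $r=1$, (ii), (a) and (b) give
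\begin{equation}\label{taylor}
f=\sum_{k\geq0}\ \sum_{a_1,\ldots,a_k}\LL_{e_{a_1}\cdots e_{a_k}}\ \Reg_{t\to0}\big(D_{t-a_k}\cdots D_{t-a_1}f\big)\ .
\end{equation}

\section{A formula for the differential of the integral}\label{sec3}
From now on $n\geq2$ may have either parity, except in statements about $I_G$.

\subsection{Position space}
For non-zero linear forms $\ell=(\ell_1,\ldots,\ell_{2n})$ in $z_1,\ldots,z_n$, put $f_j=\ell_j/\ell_1$ and
\begin{equation}\label{Fdef}
F(\ell)=\frac{2n-1}{(2\pi i)^{n-1}}\int_{\PP^{n-1}(\CC)}\log|f_2|^2\ \dd\log|f_3|^2\wedge\ldots\wedge\dd\log|f_{2n}|^2\ .
\end{equation}
For arbitrary non-zero rational functions $f_2,\ldots,f_{2n}$, this integral converges absolutely and is alternating. Indeed, on a resolution on which their divisors have normal crossings $s_1\cdots s_k=0$, each $\dd\log|s_i|$ occurs at most once in each term, and Stokes' formula has no boundary contribution from the tubes $|s_i|=\epsilon$. Hence $F$ is skew-symmetric in the $\ell_j$ (cf.\ \cite[Theorem 4.3]{Gon05}).

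\begin{thm}[Portner {\cite[Theorem 1.1 and \S1.5]{Por}}; see also \cite{BPP}]\label{portner}
Put $z_0=0$, and let $\ell_j=z_u-z_v$ if the edge $j$ of $G$ joins $u$ and $v$. Then $I_G=\pm F(\ell)$, with a sign depending only on $n$.
\end{thm}

More generally, if the $\ell_j$ have no common zero, then $F(\ell)$ is the integral of the Borel form over the simplex $\sum x_j|\ell_j|^2$, up to a non-zero constant depending only on $n$ \cite{Roj}.

Call $2n-1$ non-zero linear forms \emph{rigid} if the absolute values of their $2n-2$ ratios to one of them have independent differentials somewhere on $\PP^{n-1}$. Call $\ell$ \emph{regular} if all $\ell_j\neq0$ and some $2n-1$ of them are rigid. This is an open condition. If $\ell$ is not regular, then the integrand of \eqref{Fdef} vanishes.

\begin{lem}\label{primlem}
Let $\ell$ be as in Theorem \ref{portner}. If $G$ is primitive, then any $2n-1$ of the $\ell_j$ are rigid. Otherwise $F(\ell)=0$.
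\end{lem}
\begin{proof}
Remove an edge from a primitive graph. By Laman's theorem \cite{Lam}, the lengths $|z_u-z_v|$ of the remaining edges have generically independent differentials. This is the first statement. Now suppose that $k\leq n$ vertices span $2k-2$ distinct edges. Relabel so that these include edge $1$ but not edge $2$. Then $2k-3$ of the functions $f_3,\ldots,f_{2n}$ factor through $\PP^{k-2}$, which has real dimension $2k-4$. So the integrand vanishes.
\end{proof}

\begin{lem}\label{cont}
The function $F$ is continuous at every regular $\ell$.
\end{lem}
\begin{proof}
We use the arguments of the $f_j$ as coordinates, as Passare \cite{Pas} does for three points on a line. Assume that the forms other than $\ell_2$ are rigid, and work in the chart $\ell_1=1$. Comparing the parts of type $(n-1,n-1)$ gives
\[ \textstyle\bigwedge_{j\geq3}\dd\log|f_j|^2=4^{n-1}\bigwedge_{j\geq3}\dd\arg f_j\ .\]
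For $\vartheta\in[0,\pi)^{2n-2}$, the equations $\mathrm{Im}(e^{-i\vartheta_j}f_j(z))=0$, $j\geq3$, form a square real linear system. Let $P(\vartheta)$ be its determinant. When $P\neq0$, Cramer's rule shows that the solution has $e^{-i\vartheta_j}f_j(z)=Q_j/P$ and $f_2(z)=Q/P$. Here $P,Q,Q_j$ are trigonometric polynomials of bounded degree which depend continuously on $\ell$.

The map $z\mapsto(\arg f_j\bmod\pi)_{j\geq 3}$ has Jacobian $P/\prod_je^{-i\vartheta_j}f_j(z)$. It is therefore injective where the Jacobian is non-zero. By rigidity this locus is non-empty, so none of $P,Q,Q_j$ vanishes identically. Thus $F$ is a constant multiple of
\[ \int_{[0,\pi)^{2n-2}}\sgn\big(P\textstyle\prod_jQ_j\big)\,\log|Q/P|\ \dd\vartheta\ .\]
Along a sequence tending to $\ell$, the integrand converges almost everywhere. The Mahler measure is continuous on non-zero polynomials of bounded degree \cite{Boy}, and $\log|P|$, $\log|Q|$ are uniformly bounded above. By Scheff\'e's lemma they converge in $L^1$, and hence so does the integrand.
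\end{proof}

\subsection{The generic case}
For $B\subset E$ with $|B|=n$, let $\Delta_B=\det(\ell_j)_{j\in B}$. It is an irreducible polynomial in the coefficients of $\ell$. Write $D_B=D_{\Delta_B}$, and let $U$ be the set of $\ell$ for which no $\Delta_B$ vanishes.

\begin{prop}\label{generic}
The function $F$ lies in $V_n(\{\Delta_B\})$. There is a sign $\kappa_n$ such that
\[ D_{B_n}\cdots D_{B_1}F=\begin{cases}\kappa_n(2n-1)\sgn(\pi)&\text{if $B_i=B_i(\pi)$ for all $i$, for some $\pi\in\mathfrak S_{2n}$,}\\0&\text{otherwise.}\end{cases}\]
\end{prop}
\begin{proof}
On $U\times\CC^n$ put $\xi_j=\dd\log\ell_j$, where $\dd$ acts on both factors, and $\xi_S=\bigwedge_{j\in S}\xi_j$. Let $\iota$ be contraction with $\sum z_v\partial_{z_v}$, so that $\iota\xi_j=1$ and $\iota\bar\xi_j=0$. The forms $\omega_S=\iota\xi_S$ descend to $U\times\PP^{n-1}$. For disjoint $S,S',Z\subset E$ with $|S|=|S'|=n-|Z|=k\geq1$, define
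\[ A(S,S';Z)=(2\pi i)^{1-k}\int_{\PP_Z}\omega_S\wedge\overline{\omega_{S'}}\ ,\qquad \PP_Z=\{\ell_j=0:j\in Z\}\cong\PP^{k-1}\ .\]
For $k=1$ this equals $1$. Over $U$ the hyperplanes have relative normal crossings, so the ones through a given point provide fibre coordinates. Since $S\cap S'=\emptyset$, it follows that $A$ converges, and that $A$ and $F$ are smooth on $U$. We differentiate them by pushing forward currents along the proper maps to $U$.

Let $T$ be disjoint from $Z$, with $|T|+|Z|=n+1$, and put $\beta_i=\dd\log\Delta_{Z\cup T\setminus i}$. On $\PP_Z$ we have Cramer's relation $\sum_{i\in T}\pm\Delta_{Z\cup T\setminus i}\,\ell_i=0$, and hence $\bigwedge_{i\in T}(\xi_i+\beta_i)=0$. Applying $\iota$ gives
\begin{equation}\label{cramer}
\omega_T=\sum_{i\in T}\sgn(i,T\setminus i)\ \beta_i\wedge\omega_{T\setminus i}+\ldots
\end{equation}
Here $\sgn$ is the sign of the indicated reordering. The omitted terms contain at least two differentials from $U$, and do not contribute below.

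The integrand of \eqref{Fdef} has no residues, so its differential as a current is $\iota\bigwedge_{j\in E}(\xi_j+\bar\xi_j)$. The part of type $(n,n-1)$, which computes $\partial F$, is
\[ \sum_{|T|=n+1}\sgn(T,T^c)\,\omega_T\wedge\bar\xi_{T^c}=(-1)^n\sum_{|S|=n}\sgn(S,S^c)\ \dd\log\Delta_S\wedge\omega_S\wedge\overline{\omega_{S^c}}+\ldots\]
by \eqref{cramer} and the expansion $\omega_R=\sum_{i\in R}\sgn(i,R\setminus i)\,\xi_{R\setminus i}$. Therefore
\begin{equation}\label{dF}
\partial F=(2n-1)\sum_{|S|=n}\pm A(S,S^c;\emptyset)\ \dd\log\Delta_S\ .
\end{equation}
Next let $k\geq2$. By the Poincar\'e--Lelong formula, the current $\partial(\omega_S\wedge\overline{\omega_{S'}})$ on $\PP_Z$ is the sum over $j\in S'$ of the forms $\pm2\pi i\,\omega_S\wedge\overline{\omega_{S'\setminus j}}$, supported on $\PP_{Z\cup j}$. Applying \eqref{cramer} there with $T=S$ gives
\begin{equation}\label{dA}
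\partial A(S,S';Z)=\sum_{i\in S,\ j\in S'}\pm A(S\setminus i,S'\setminus j;Z\cup j)\ \dd\log\Delta_{Z\cup j\cup S\setminus i}\ .
\end{equation}
Since $\overline F=\pm F$ and $\overline{A(S,S';Z)}=\pm A(S',S;Z)$, there are similar equations for $\bar\partial$. So $A\in V_{k-1}$ and $F\in V_n$.

Apply \eqref{dF} once and \eqref{dA} $n-1$ times. We start from a set $B_1=S$ and exchange $n-1$ of its elements, one at a time, for elements of $S^c$. The resulting sequences are exactly the sequences of windows. Each determines its permutation $\pi$ and occurs once, with coefficient $\pm(2n-1)$. By skew-symmetry of $F$, the sign is $\kappa_n\sgn(\pi)$.
\end{proof}

\subsection{Specialisation to degenerate families}
Let $\ell(t)$ depend polynomially on $t\in\CC^r$. Assume that it is regular for some $t$, and hence on a dense open set. For $|B|=n$, let $m$ be the rank of $(\ell_j(t))_{j\in B}$ over $\CC(t)$, and let $\delta_B\in\CC[t]$ be the greatest common divisor of the $m\times m$ minors of this matrix. The irreducible factors of $\delta_B$ define the hypersurfaces along which the rank drops. Let $\Sigma$ be the set of all these factors, as $B$ varies.

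\begin{prop}\label{special}
The function $f(t)=F(\ell(t))$ lies in $V_n(\Sigma)$, and
\[ D_{q_n}\cdots D_{q_1}f=\kappa_n(2n-1)\sum_{\pi\in\mathfrak S_{2n}}\sgn(\pi)\prod_{i=1}^n\ord_{q_i}\delta_{B_i(\pi)}\ .\]
\end{prop}
\begin{proof}
Perturb by a constant tuple $g$ of linear forms. Then
\[ \Delta_B(\ell(t)+\epsilon g)=\epsilon^{n-m}\,\delta_B(t)\,p_B(t,g)+O(\epsilon^{n-m+1})\ ,\]
where $\delta_Bp_B$ is the signed sum of the $m\times m$ minors of $(\ell_j(t))_{j\in B}$ multiplied by the complementary minors of $g$. The latter are linearly independent polynomials in $g$. So for generic $g$, all the $p_B(\cdot,g)$ are non-zero and prime to any prescribed finite set of irreducible polynomials.

Choose $g$ so that the set $\Sigma_g$ of their factors is disjoint from $\Sigma$. By Lemma \ref{cont}, $f=\Reg_{\epsilon\to0}F(\ell(t)+\epsilon g)$. By \eqref{chain} and Proposition \ref{generic}, $f\in V_n(\Sigma\cup\Sigma_g)$, and the stated formula holds for $q_i\in\Sigma$. Now repeat with $g'$ such that $\Sigma_{g'}$ is disjoint from $\Sigma\cup\Sigma_g$. Lemma \ref{Vlem} (iv) gives $f\in V_n(\Sigma)$.
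\end{proof}

\section{Deformation of a graph over a torus}\label{sec4}
Let $G$ be any graph on the vertices $0,\ldots,n$ with $2n$ edges and no self-edges. Define $H$ as before. Put
\begin{equation}\label{gain}
\ell_j(t)=\begin{cases}z_u-t_jz_v&\text{if $j\leq r$ has tail $u$ and head $v$,}\\ z_u&\text{if $j>r$ joins $u$ to the root.}\end{cases}
\end{equation}
We assume that $\ell(t)$ is regular for some $t$, and write $F_G(t)=F(\ell(t))$. For a cycle $C$ of $H$, let $C^+$ be the set of its edges which run in the same direction as its smallest edge, and $C^-$ the set of the others. With $t_I=\prod_{j\in I}t_j$, put
\[ q_C=t_{C^+}-t_{C^-}\ .\]
These polynomials are irreducible and pairwise non-proportional. Let $\Sigma_H$ consist of the $t_j$ and the $q_C$.

\subsection{Calculation of the minors}
\begin{lem}\label{minors}
Up to a scalar, $\ \delta_B=\prod_{j\text{ outward}}t_j\,\prod_{C\text{ isolated}}q_C$. In particular, $F_G\in V_n(\Sigma_H)$.
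\end{lem}
\begin{proof}
Every minor has degree at most one in each $t_j$, so $\delta_B$ is square-free. It suffices to find where the rank drops.

Suppose that all $t_j\neq0$, and solve the equations $\ell_j=0$ for $j\in B$. On the component of the root the solution is zero. A free component carries a line of solutions if $q_C=0$ for all of its cycles $C$, and only the zero solution otherwise. So the generic corank is the number of free trees. It increases along an irreducible hypersurface $q=0$ of the torus exactly when $q=q_C$ with $C$ isolated.

Along $t_j=0$, the edge $j\in B$ is replaced by an edge from its tail to the root. Adding $j$ to $B\setminus j$ lowers the number of free trees by one if either endpoint lies in a free tree, and leaves it unchanged otherwise. Adding its replacement lowers it only if the tail lies in a free tree. So the rank drops exactly when $j$ is outward.
\end{proof}

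\subsection{The duplication formula}
\begin{lem}\label{dup}
We have $\ 2^{-r}\sum_{\eta\in\{\pm1\}^r}F_G(\eta_1t_1,\ldots,\eta_rt_r)=2^{-n}F_G(t_1^2,\ldots,t_r^2)$.
\end{lem}
\begin{proof}
Put $h_j(t)=\ell_j(t)/z_1$, so that $f_j=h_j/h_1$. The integral \eqref{Fdef} is multilinear and alternating in the $\log|f_j|$. Hence $F_G$ is a signed sum of integrals of the same shape, each in $2n-1$ of the $h_j$. It is enough to treat one of them.

Pull it back, at the parameter $t^2$, by the map $(z_v)\mapsto(z_v^2)$, which has degree $2^{n-1}$. The function $h_j(t^2)$ becomes $h_j(t)h_j(-t)$, also when $j>r$. So $\log|h_j(t^2)|$ becomes twice the average of $\log|h_j(\pm t)|$. By multilinearity, $2^{n-1}$ times the integral at $t^2$ equals $2^{2n-1}$ times the average of the integrals at the points $\eta t$.
\end{proof}

\subsection{Vanishing at the cusp}
Let $R=\Reg_{t_r\to0}\cdots\Reg_{t_1\to0}$, the operator on the right acting first.

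\begin{prop}\label{pure}
Let $k\geq0$ and $q_1,\ldots,q_k\in\Sigma_H$. Suppose that
\[ c=R(D_{q_k}\cdots D_{q_1}F_G)\neq0\ .\]
Then $k=n$. Moreover, the cycles $C$ for which $q_C$ occurs among the $q_i$, listed with multiplicity, are linearly independent in $H_1(H;\ZZ/2)$.
\end{prop}
\begin{proof}
Let $a$ be the number of these cycles and $\rho\leq a$ their rank. Let $\eta^*$ and $s^*$ denote pull-back by $t\mapsto\eta t$ and by $t\mapsto t^2$. Neither changes the value of $R$.

Put $q_C^+=t_{C^+}+t_{C^-}$, which is irreducible and not in $\Sigma_H$, and $\eta_C=\prod_{j\in C}\eta_j$. Then $s^*q_C=q_Cq_C^+$. Also $\eta^*q_C$ is $\pm q_C$ if $\eta_C=1$, and $\pm q_C^+$ otherwise. By \eqref{chain}, on $V_n(\Sigma_H)$ we have
\[ D_{t_j}s^*=2s^*D_{t_j}\ ,\quad D_{q_C}s^*=s^*D_{q_C}\ ,\quad D_{t_j}\eta^*=\eta^*D_{t_j}\ ,\quad D_{q_C}\eta^*=\tfrac{1+\eta_C}{2}\,\eta^*D_{q_C}\ .\]
Apply $RD_{q_k}\cdots D_{q_1}$ to Lemma \ref{dup}. The proportion of $\eta$ with $\eta_C=1$ for all $a$ cycles is $2^{-\rho}$, so
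\[ 2^{-\rho}c=2^{-n}\,2^{k-a}c\ .\]
Hence $n-k=\rho-a\leq0$. Since $F_G\in V_n$, we also have $k\leq n$. So $k=n$ and $\rho=a$.
\end{proof}

\section{The general formula and proof of the main theorem}\label{sec5}
\subsection{Statement}
Fix $\gamma\in(\CC^\times)^r$. Up to rescaling and reordering, any $2n$ non-zero linear forms with at most two terms are of the form $\ell(\gamma)$ for some $G$ and $\gamma$. Define $\lambda^\gamma_j(B)$ by \eqref{letter}, with one change. If $j$ is the smallest edge of an isolated cycle $C$, the letter is $e_a$, where $a=\gamma_{C^-}/\gamma_{C^+\setminus j}$.

\begin{thm}\label{general}
If $\ell(\gamma)$ is not regular then $F(\ell(\gamma))=0$. If it is regular, then
\[ F(\ell(\gamma))=\kappa_n(2n-1)\sum_{\pi\in\mathfrak S_{2n}}\sgn(\pi)\sum_{1\leq j_1\leq\ldots\leq j_n\leq r}\ \prod_{j=1}^r\LL_{w_j}(\gamma_j)\ ,\qquad w_j=\prod_{i:\,j_i=j}\lambda^\gamma_j\big(B_i(\pi)\big)\ .\]
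\end{thm}

\subsection{Proof of Theorem \ref{general}}
The first statement was noted in Section \ref{sec3}, so let $\ell(\gamma)$ be regular. For $f\in V_n(\Sigma_H)$ and $1\leq j\leq r$, define a function of the single variable $t_j$ by
\[ f^{(j)}=\Reg_{t_{j-1}\to0}\cdots\Reg_{t_1\to0}\ \Reg_{t_{j+1}\to\gamma_{j+1}}\cdots\Reg_{t_r\to\gamma_r}f\ .\]
Put $R_jf=\Reg_{t_j\to0}f^{(j)}$ and $R_0f=\Reg_{t_1\to\gamma_1}f^{(1)}$. Then $R_r=R$. By Lemma \ref{cont}, $R_0F_G=F(\ell(\gamma))$.

We claim that
\begin{equation}\label{junction}
\Reg_{t_j\to\gamma_j}f^{(j)}=R_{j-1}f\ .
\end{equation}
Consider products of non-zero constants, variables $t_i$, and binomials $t_I-c\,t_J$, where $c\neq0$ and $I,J$ are disjoint and not both empty. This class contains $\Sigma_H$. It is preserved by taking the first non-zero Taylor coefficient at $t_i=0$ or at $t_i=\gamma_i$. Let $i\neq j$. A binomial which involves $t_i$ restricts to a non-zero monomial on $\{t_i=0,\ t_j=\gamma_j\}$. A binomial which does not involve $t_i$ vanishes there only if it is proportional to $t_j-\gamma_j$. Hence $\Reg_{t_j\to\gamma_j}$ commutes with $\Reg_{t_i\to0}$ on all the functions that occur, which proves \eqref{junction}.

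The operations defining $f^{(j)}$ turn a polynomial $q$ into some $c\prod_a(t_j-a)^{m_a}$. Put $\mu_j(q)=\sum_am_ae_a$, so that $\mu_j(qq')=\mu_j(q)+\mu_j(q')$. Apply \eqref{taylor} to $f^{(j)}$, and use \eqref{chain} and \eqref{junction}. We obtain
\[ R_{j-1}f=\sum_{k\geq0}\ \sum_{q_1,\ldots,q_k\in\Sigma_H}\LL_{\mu_j(q_1)\cdots\mu_j(q_k)}(\gamma_j)\ R_j\big(D_{q_k}\cdots D_{q_1}f\big)\ .\]
Iterate this for $j=1,\ldots,r$, starting with $f=F_G$. By Proposition \ref{pure}, only the terms with $n$ derivatives in total survive:
\begin{equation}\label{stair}
F(\ell(\gamma))=\sum_{q_1,\ldots,q_n}\big(D_{q_n}\cdots D_{q_1}F_G\big)\sum_{j_1\leq\ldots\leq j_n}\ \prod_{j=1}^r\LL_{\prod_{i:j_i=j}\mu_j(q_i)}(\gamma_j)\ .
\end{equation}
By Proposition \ref{special} and the additivity of $\mu_j$, it remains to check that $\mu_j(\delta_B)=\lambda_j^\gamma(B)$.

Clearly $\mu_j(t_i)$ is $e_0$ if $i=j$, and zero otherwise. Let $i$ be the smallest edge of a cycle $C$.
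\begin{itemize}
\item If $i>j$, then $q_C$ does not involve $t_j$, and $\mu_j(q_C)=0$.
\item If $i=j$, then $q_C$ becomes $t_j\gamma_{C^+\setminus j}-\gamma_{C^-}$, and $\mu_j(q_C)=e_a$ with $a$ as above.
\item If $i<j$, then setting $t_i=0$ leaves only the monomial $t_{C^-}$. So $\mu_j(q_C)$ is $e_0$ if $j\in C^-$, and zero otherwise.
\end{itemize}
Isolated cycles are disjoint and contain no outward edge. Lemma \ref{minors} now gives the result. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{depth}}
Theorem \ref{main} follows from Theorem \ref{portner}, Lemma \ref{primlem}, and Theorem \ref{general} with $\gamma=(1,\ldots,1)$.

For the corollary we may assume that $G$ is primitive, and take the given vertex as the root. Then $H$ is connected. Otherwise $G$ would be the union of two subgraphs meeting only at the root, with at most $2k-1$ and $2(n-k)-1$ edges for some $k$. So $H_1(H)$ has rank $(2n-d)-n+1=n+1-d$.

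The coefficients in \eqref{stair} lie in $(2n-1)\ZZ$ by Proposition \ref{special}. A letter $e_1$ can only come from some $q_C$. By Proposition \ref{pure}, each non-zero term contains at most $n+1-d$ such letters. Shuffle products and shuffle regularisation have integer coefficients and preserve the total weight and depth \cite{IKZ}. This proves the first statement. The second follows from Euler's reduction of double zeta values of odd weight to $\zeta(n)$ and products $\zeta(2k)\zeta(n-2k)$. It is a consequence of the double shuffle relations, so it holds for single-valued values, for which these products vanish. \qed

\section{Reduction modulo products and restriction to strips}\label{sec6}
\subsection{The leading word}
Let $G$ be primitive, take $\gamma=(1,\ldots,1)$, and direct edge $1$ from $u$ to $v$. By Lemma \ref{primlem}, the configuration $\ell(t,1,\ldots,1)$ is regular for every $t\in\CC$. Hence
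\[ \phi(t):=F(\ell(t,1,\ldots,1))=F_G^{(1)}(t)\ .\]
Write $\phi$ as a combination of the $\LL_w$, and let $(2n-1)\,\kappa_n\LL_{w_G}$ be its part of weight $n$.

\begin{lem}\label{lead}
If $v$ is trivalent or $u$ is adjacent to the root, then $I_G\equiv\varepsilon_n(2n-1)\zsv(w_G)$. Equality holds if $n\leq7$ or if the root has degree at least $n-1$.
\end{lem}
\begin{proof}
In \eqref{stair}, the terms with all $j_i=1$ add up to $\kappa_n(2n-1)\zsv(w_G)$. The terms with all $j_i>1$ add up to $R_1F_G=\phi(0)$. This is the value of $F$ for the graph in which edge $1$ joins $u$ to the root instead of $v$. That graph has a bivalent vertex or a double edge, so $\phi(0)=0$ by Lemma \ref{primlem}.

All other terms are products. If $n\leq7$, each has a factor of weight $1$, $2$ or $4$, or is a product of three or more factors, one of which then has weight at most $2$; so it vanishes. If the root has degree at least $n-1$, the total depth is at most two. A non-zero product would then consist of two factors of depth one. One of them has even weight, and so vanishes.
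\end{proof}

\subsection{Proof of Corollary \ref{forests}}
We compute $w_G$ by applying Proposition \ref{special} to the one-parameter family $\ell(t,1,\ldots,1)$. If $1\notin B$ then $\delta_B=1$. So only permutations
\[ \pi=(\tau_1,\ldots,\tau_{n-1},1,\tau_n,\ldots,\tau_{2n-1})\]
contribute. For these, $\sgn\pi=\sgn\tau$ since $n$ is odd, and $B_i(\pi)=T_i\cup\{1\}$.

Let $L$ be the span of the forms $\ell_j$, $j\in T_i$. Modulo $L$, the coordinates $z_u,z_v$ are independent, or equal, or at least one of them is zero. Thus $\delta_{T_i\cup\{1\}}$ depends only on $L$. It is $t-1$ if $z_u=z_v\neq0$, it is $t$ if $z_u=0\neq z_v$, and it is $1$ otherwise. We have $\dim L=n-1$ exactly when $T_i$ is a spanning forest with two trees. The orderings in which all $T_i$ are such forests therefore contribute the sum over chains. We must show that the other orderings cancel.

Let $L_1,\ldots,L_n$ be subspaces of dimension at most $n-1$, each spanned by some of $\ell_2,\ldots,\ell_{2n}$. Let $N(L_\bullet)$ be the signed number of $\tau$ for which each $T_i$ spans $L_i$. Let $\widetilde N(L_\bullet)$ be the signed number for which each $T_i$ lies in $L_i$. Put
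\[ A_i=L_1\cap\ldots\cap L_i\ ,\qquad A_i'=L_i\cap\ldots\cap L_n\ .\]
The conditions defining $\widetilde N$ say that $\ell_{\tau_i}\in A_i$ and $\ell_{\tau_{n-1+i}}\in A'_{i+1}$ for $1\leq i\leq n-1$. Hence $\widetilde N$ is the determinant whose columns are the indicator vectors, on $\{\ell_2,\ldots,\ell_{2n}\}$, of
\[ A_1,\ldots,A_{n-1},\ A_2',\ldots,A_n'\quad\text{and the whole space.}\]
Suppose that $\widetilde N\neq0$. Then these columns are non-zero and distinct, which forces $\dim A_i=n-i$ for $i<n$ and $\dim A_i'=i-1$ for $i>1$. The lines $A_{n-1}$ and $A_2'$ are distinct, so $L_1\cap\ldots\cap L_n=0$. It follows that $L_i$ contains $A_i\oplus A_i'$, and has dimension $n-1$, for every $i$.

Thus $\widetilde N(L_\bullet)=0$ whenever some $L_i$ has smaller dimension. Since $\widetilde N(L_\bullet)=\sum_{L'_\bullet\subset L_\bullet}N(L'_\bullet)$, induction shows that $N(L_\bullet)=0$ in that case too. So $w_G=\sum_{\text{chains}}\sgn(\tau)\,y_1\cdots y_n$, and Lemma \ref{lead} applies. \qed

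\subsection{Proof of Corollary \ref{strips}}
In a strip of triangles, $k\geq2$ vertices span at most $2k-3$ edges, with equality only for an edge or a substrip. A substrip containing both ends is the whole strip, so $G_b$ is primitive. Take the original $p_0$ as the root, the original $p_1$ as $v$, and the last vertex as $u$. Then $v$ is trivalent. By Lemma \ref{lead}, it suffices to prove that $w_{G_b}=\pm\theta_b$.

Work in the chart $z_v=1$. Write the position of the $i$th new vertex as $p_{b_i}+s_i(p_{1-b_i}-p_{b_i})$, in terms of the current positions of $p_0,p_1$. Up to sign, the two new edges are $s_i$ and $1-s_i$ times an earlier edge. Also $z_u=\psi_1\cdots\psi_{n-1}(1)$, where $\psi_i(y)=b_i+s_i(y-b_i)$. Put $\nu(s)=\dd\log|s|^2\wedge\dd\log|1-s|^2$, which is absolutely integrable. For $1\leq k\leq n$ define
\[ g_k(t)=(2\pi i)^{k-n}\int_{\CC^{n-k}}\log\big|t-\psi_k\cdots\psi_{n-1}(1)\big|^2\ \nu(s_k)\wedge\ldots\wedge\nu(s_{n-1})\ .\]
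Then $\phi=\pm(2n-1)g_1$ and $g_n=\LL_{e_1}$. For $k<n$, $g_k$ is a multiple of the analogous function for a shorter strip. By Proposition \ref{special} it lies in $V_{n+1-k}(\{t,t-1\})$. Let $\LL_{w_k}$ be its part of weight $n+1-k$.

For fixed $y$, the substitution $z=\psi_k(y)$ turns $\nu(s_k)$ into $\dd\log|z-b_k|^2\wedge\dd\log|z-y|^2$. Integrating over $s_{k+1},\ldots,s_{n-1}$ first therefore gives
\[ g_k(t)=\frac{1}{2\pi i}\int_\CC\log|t-z|^2\ \dd\log|z-b_k|^2\wedge\dd g_{k+1}(z)\ .\]
So, away from $0$ and $1$,
\[ \partial_t\partial_{\bar t}\,g_k=\pm\Big(\frac{\partial_{\bar t}\,g_{k+1}}{t-b_k}-\frac{\partial_t\,g_{k+1}}{\bar t-b_k}\Big)\ .\]
Compare the terms of highest weight, using (a), (c) and (d) of \S\ref{onevar}. This gives $w_k=\pm(e_{b_k}w_{k+1}-w_{k+1}e_{b_k})$. Since $w_n=e_1$, we conclude that $w_1=\pm\theta_b$. \qed

\begin{thebibliography}{CRR25}
\bibitem[Aom82]{Aom} K. Aomoto, Addition theorem of Abel type for hyper-logarithms, \emph{Nagoya Math. J.} 88 (1982), 55--71.
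\bibitem[Boy98]{Boy} D. Boyd, Uniform approximation to Mahler's measure in several variables, \emph{Canad. Math. Bull.} 41 (1998), 125--128.
\bibitem[Bro04a]{Br04a} F. Brown, Polylogarithmes multiples uniformes en une variable, \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 527--532.
\bibitem[Bro04b]{Br04b} F. Brown, Single-valued hyperlogarithms and unipotent differential equations, manuscript, 2004.
\bibitem[Bro14]{Br14} F. Brown, Single-valued motivic periods and multiple zeta values, \emph{Forum Math. Sigma} 2 (2014), e25.
\bibitem[Bro21]{Br21} F. Brown, Invariant differential forms on complexes of graphs and Feynman integrals, \emph{SIGMA} 17 (2021), 103.
\bibitem[BPP26]{BPP} F. Brown, E. Panzer and J.-L. Portner, The motivic Lie algebra embeds into the cohomology of the general linear group, arXiv:2607.29671.
\bibitem[BS24]{BS} F. Brown and O. Schnetz, The wheel classes in the locally finite homology of $\mathrm{GL}_n(\ZZ)$, canonical integrals and zeta values, arXiv:2402.06757.
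\bibitem[CGR19]{CGR} S. Charlton, H. Gangl and D. Radchenko, Explicit formulas for Grassmannian polylogarithms, arXiv:1909.13869.
\bibitem[CRR25]{CRR} S. Charlton, D. Radchenko and D. Rudenko, Multiple polylogarithms and the Steinberg module, preprint, 2025.
\bibitem[Gon05]{Gon05} A. B. Goncharov, Polylogarithms, regulators, and Arakelov motivic complexes, \emph{J. Amer. Math. Soc.} 18 (2005), 1--60.
\bibitem[Gon13]{Gon13} A. B. Goncharov, A simple construction of Grassmannian polylogarithms, \emph{Adv. Math.} 241 (2013), 79--102.
\bibitem[GZ01]{GZ} A. B. Goncharov and J. Zhao, Grassmannian trilogarithms, \emph{Compositio Math.} 127 (2001), 83--108.
\bibitem[IKZ06]{IKZ} K. Ihara, M. Kaneko and D. Zagier, Derivation and double shuffle relations for multiple zeta values, \emph{Compositio Math.} 142 (2006), 307--338.
\bibitem[Lam70]{Lam} G. Laman, On graphs and rigidity of plane skeletal structures, \emph{J. Engrg. Math.} 4 (1970), 331--340.
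\bibitem[Pas08]{Pas} M. Passare, How to compute $\sum1/n^2$ by solving triangles, \emph{Amer. Math. Monthly} 115 (2008), 745--752.
\bibitem[PW26]{PW} P. Patzt and T. Willwacher, The graph complex and the homology of the general linear groups revisited, arXiv:2610.12263.
\bibitem[Por26]{Por} J.-L. Portner, Graph integrals, Feynman periods, and single-valued multiple zeta values, arXiv:2607.25595.
\bibitem[Roj26]{Roj} J. D. Rojas, On explicit formulas for Grassmannian polylogarithms and Gelfand--MacPherson forms, arXiv:2610.35754.
\bibitem[RW14]{RW} C. A. Rossi and T. Willwacher, P. Etingof's conjecture about Drinfeld associators, arXiv:1404.2047.
\bibitem[Sch14]{Sch} O. Schnetz, Graphical functions and single-valued multiple polylogarithms, \emph{Commun. Number Theory Phys.} 8 (2014), 589--675.
\bibitem[Ter02]{Ter} T. Terasoma, Selberg integrals and multiple zeta values, \emph{Compositio Math.} 133 (2002), 1--24.
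\bibitem[VZ22]{VZ} P. Vanhove and F. Zerbini, Single-valued hyperlogarithms, correlation functions and closed string amplitudes, \emph{Adv. Theor. Math. Phys.} 26 (2022), 455--530.
\bibitem[Zas91]{Zas} T. Zaslavsky, Biased graphs II. The three matroids, \emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.
\end{thebibliography}
\end{document}
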